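\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Ambient Obstruction Solitons of Finite Volume or Finite Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griffin, Poddar, Sharma, and Wylie proved that closed extended ambient obstruction solitons are ambient obstruction flat. In this paper we prove the same for complete manifolds of finite volume whose curvature is bounded together with its derivatives, and more generally for conformally parabolic ones whose curvature is suitably integrable. Nothing is assumed about the vector field or the conformal factor. For solitons of the flow itself, under the same curvature bounds, we find the exact threshold for rigidity. Unless the soliton is ambient obstruction flat, its scale invariant energy, which in dimension four is the Weyl energy, grows at least logarithmically. We construct expanding solitons on $\R^n$ that attain this rate in every even dimension.
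\end{abstract}
\maketitle

\section{Introduction}

The ambient obstruction flow of Bahuaud and Helliwell \cite{BH} deforms a metric on a connected manifold of even dimension $n=2m\geq 4$ in the direction of the tensor
\[ q=\calO+c_n(-1)^m(\Delta^{m-1}S)\,g. \]
Here $\calO$ is the Fefferman--Graham obstruction tensor, $S$ is the scalar curvature, and $c_n>0$ is a constant. When $n=4$, $\calO$ is the Bach tensor $B$. An {\bf ambient obstruction soliton}, or Bach soliton if $n=4$, is a solution $(M,g,X)$ of
\begin{equation}\label{eq:soliton}
\Lie_Xg=q+2\lambda g,\qquad \lambda\in\R.
\end{equation}
Following \cite{GPSW}, an {\bf extended ambient obstruction soliton} is a solution of the more general equation
\begin{equation}\label{eq:extended}
\Lie_Xg=\calO+2\varphi g,\qquad \varphi\in C^\infty(M).
\end{equation}

Griffin \cite{Griffin} showed that closed solitons of constant scalar curvature are $\calO$-flat. Griffin, Poddar, Sharma, and Wylie \cite[Theorems 1.1 and 1.3]{GPSW} then proved that all closed extended solitons are $\calO$-flat, and that closed solitons also have $S$ constant and $X$ Killing. Completeness alone is not enough, as the homogeneous examples in \cite{Ho,Griffin,Thompson} show. The closest non-compact rigidity results that we know are those of Cunha and Griffin \cite{CG}, which build on work of Ho \cite{Ho}. They concern solitons of constant scalar curvature, impose a bound, decay, or integrability on $X$ or its potential, and in most cases also require a sign for the curvature.

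Our hypotheses involve only the metric. We say that $g$ has {\bf $C^\infty$-bounded curvature} if $\sup_M|\nabla^k\Rm|<\infty$ for each $k\geq0$. No bound on the injectivity radius is assumed. The first result contains both of the theorems quoted from \cite{GPSW}.

\begin{theorem}\label{Thm:volume}
Let $(M,g)$ be complete, with $C^\infty$-bounded curvature and finite volume. If $(M,g,X)$ is an extended ambient obstruction soliton, then $\calO=0$. If it is an ambient obstruction soliton, then in addition $\lambda=0$, $S$ is constant, and $X$ is Killing.
\end{theorem}

To allow infinite volume, let $K$ be the Weyl tensor $W$ if $n=4$, and let $K=\Rm$ if $n\geq6$. Recall that $(M,g)$ is {\bf conformally parabolic} \cite{ZK} if, for each compact set, there are functions $\eta\in C_c^\infty(M)$ equal to $1$ on that set with $\int|\nabla\eta|^n$ arbitrarily small. We write $B_R$ for the ball of radius $R$ about a fixed point. Logarithmic cutoffs show that a complete manifold with $\mathrm{Vol}(B_R)=O(R^n)$ is conformally parabolic.

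\begin{theorem}\label{Thm:parabolic}
Let $(M,g,X)$ be a complete, conformally parabolic, extended ambient obstruction soliton with $C^\infty$-bounded curvature. If
\begin{equation}\label{eq:integrable}
\nabla^kK\in L^{p_k}\ \text{ for all }k\geq0,\qquad p_k=\frac{n}{\min(k+2,\,n-2)},
\end{equation}
then $\calO=0$.
\end{theorem}

For $n=4$, condition \eqref{eq:integrable} says that $W$ and its derivatives lie in $L^2$. For solutions of \eqref{eq:soliton} we can dispense with both parabolicity and the integrability of higher derivatives. Define the {\bf energy density}
\[ e=\sum_{k=0}^{m-2}|\nabla^kK|^{\frac{n}{k+2}}. \]
Its integral is scale invariant, and $e=|W|^2$ when $n=4$.

\begin{theorem}\label{Thm:energy}
Let $(M,g,X)$ be a complete ambient obstruction soliton with $C^\infty$-bounded curvature. There is a constant $C$ such that, for all large $R$,
\begin{equation}\label{eq:main}
\int_{B_R}|\calO|^2\leq C\int_{B_{2R}\setminus B_R}e.
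\end{equation}
Consequently, either $\calO=0$ or
\[ \liminf_{R\to\infty}\frac1{\log R}\int_{B_R}e>0.\]
In particular, $\calO=0$ if $\int_Me<\infty$.
\end{theorem}

\begin{corollary}\label{Cor:four}
A complete Bach soliton with $C^\infty$-bounded curvature and finite Weyl energy is Bach flat. If also $S\in L^2$, then $S$ is constant, and either $X$ is Killing or $(M,g)$ is Euclidean $\R^4$.
\end{corollary}

The growth rate in Theorem \ref{Thm:energy} is optimal in every dimension.

\begin{theorem}\label{Thm:sharp}
For each even $n\geq4$ there is a complete ambient obstruction soliton on $\R^n$, with $\lambda<0$ and $C^\infty$-bounded curvature, such that $\calO\not\equiv0$, $\int_{B_R}e=O(\log R)$, and $\Rm\in L^p$ for every $p>n/2$.
\end{theorem}

Thus, among complete Bach solitons with $C^\infty$-bounded curvature, $W\in L^p$ forces $B=0$ exactly when $p\leq2$. We also show, in Corollary \ref{Cor:examples}, that the first assertion of Theorem \ref{Thm:volume} is false without the curvature bounds, and that Theorem \ref{Thm:parabolic} is false for $n=4$ without parabolicity.

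\begin{remark}
The proof in \cite{GPSW} uses only that $\calO$ is trace free and divergence free. These properties cannot yield Theorem \ref{Thm:volume}. On $\R\times S^1\times T^{n-2}$ take
\[ g=dr^2+(\cosh r)^4dx^2+(\cosh r)^{-\frac{6}{n-2}}|dy|^2,\qquad X=\omega(r)\partial_x,\quad \omega'=(\cosh r)^{-3}. \]
This metric is complete, with finite volume and $C^\infty$-bounded curvature, and $\Lie_Xg$ is bounded, trace free, divergence free, and nowhere zero. We rely instead on the fact that $\calO$ is a gradient. For extended solitons the other ingredient is that the flow of $X$ is quasiconformal, which on a conformally parabolic manifold prevents almost every trajectory from escaping in finite time.
\end{remark}

Section 2 contains the variational identities and cutoff functions that we need. In Section 3 we prove the rigidity results, and in Section 4 we construct the examples.

\section{Background}

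We give $\nabla^k\Rm$ weight $k+2$. A \emph{monomial} is a contraction of a tensor product of such factors, and its weight is the sum of their weights. The symbol $\calQ_w$ stands for any linear combination of monomials of weight $w$ with at least two factors, and $A*T$ for any linear combination of contractions of $A\otimes T$. Integrals are taken with respect to $dvol_g$. Constants $C$ may depend on the soliton, but never on $R$.

The tensor $\calO$ is trace free, satisfies $\calO(w^2g)=w^{2-n}\calO(g)$, and has the form
\begin{equation}\label{eq:O}
\calO=\kappa\Big(\Delta^{m-1}P-\frac{1}{2(n-1)}\Delta^{m-2}\nabla^2S\Big)+\calQ_n,
\end{equation}
where $P$ is the Schouten tensor \cite[Theorem 2.1]{GH}. In the normalization of \cite{BH}, $\kappa^{-1}=(-2)^{m-2}(m-2)!$ and $c_n=\frac{|\kappa|}{2(n-1)(n-2)}$. Setting $a=\frac{|\kappa|}{2(n-2)}>0$, we obtain
\begin{equation}\label{eq:q}
q=-2a(-\Delta)^{m-1}\Ric-\frac{\kappa}{2(n-1)}\nabla^2\Delta^{m-2}S+\calQ_n.
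\end{equation}
Lopez \cite[Section 3]{Lopez} computes that the first variation of $\nabla^k\Rm$ in the direction $q$ is $-a(-\Delta)^m\nabla^k\Rm+\calQ_{n+k+2}$. (His flow differs from ours by a constant rescaling of time.) The variation of a natural tensor in the direction $\Lie_Xg$ is its Lie derivative. So on a soliton the covariant tensor $T=\nabla^k\Rm$ satisfies
\begin{equation}\label{eq:evolution}
\Lie_XT=-a(-\Delta)^mT+2\lambda T+\calQ_{n+k+2}.
\end{equation}

\subsection{Lagrangians for the obstruction tensor}

Let $L$ be a scalar linear combination of monomials of weight $n$. Define a linear differential operator $D_L$ by
\[ \frac{d}{ds}\Big|_{s=0}(L\,dvol)_{g+sh}=(D_Lh)\,dvol_g. \]
Scale invariance and diffeomorphism invariance give the pointwise identities
\begin{equation}\label{eq:noether}
D_Lg=0,\qquad D_L(\Lie_Xg)=\dv(LX).
\end{equation}
The second is the identity underlying Noether's theorem. We call $L$ a \emph{Lagrangian} if there is a constant $c\neq0$ such that, for every metric,
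\begin{equation}\label{eq:gradient}
\int_MD_Lh=c\int_M\langle\calO,h\rangle\qquad\text{for all compactly supported }h.
\end{equation}
Graham and Hirachi \cite[Theorem 1.1]{GH} prove \eqref{eq:gradient} on closed manifolds for Branson's $Q$-curvature. It follows on all manifolds by using a partition of unity and placing each coordinate ball in a closed manifold. Adding a divergence or a multiple of the Pfaffian to a Lagrangian gives another one. In particular, $|W|^2$ is a Lagrangian when $n=4$.

\begin{lemma}\label{Lem:lagrangians}
There are Lagrangians $I$ and $L$ with the following properties.
\begin{enumerate}
\item $D_I(fg)=0$ for every function $f$, and $D_Ih=\sum_{j\leq n-2}A_j*\nabla^jh$.
\item $|L|\leq Ce$, and $D_Lh=\sum_{j\leq m}A_j*\nabla^jh$.
\end{enumerate}
In each case $A_j$ is a linear combination of monomials of weight $n-j$. When $n=4$ we may take $I=L=|W|^2$, and then $D_Ih=W*\nabla^2h+W*\Rm*h$.
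\end{lemma}

\begin{proof}
The variation of $\nabla^k\Rm$ involves at most $k+2$ derivatives of $h$. The case $n=4$ follows from this and the conformal invariance of $|W|^2dvol$. Let $n\geq6$.

For (1) we use Alexakis' theorem \cite{Alexakis}: a scalar linear combination of monomials of weight $n$, whose integral over every closed $n$-manifold is conformally invariant, is the sum of a divergence, a multiple of the Pfaffian, and a term $I$ for which $I\,dvol$ is pointwise conformally invariant. Applied to $Q$, this gives a Lagrangian with $D_I(fg)=0$. By the Ricci and Bianchi identities, $I=b\Delta^{m-1}S+\calQ_n$ for some constant $b$. At a flat metric $D_I(fg)=-(n-1)b\Delta^mf$, so $b=0$. Hence every factor occurring in $I$ has weight at most $n-2$.

For (2) we start from $Q$ and work modulo divergences. A monomial with one factor is a divergence. If another monomial has a factor of weight $w>m$, we move one derivative off that factor. The remaining factors had total weight $n-w<m$, so each still has weight at most $m$. Repeating this, we reach a Lagrangian $L$ that involves only $\nabla^k\Rm$ with $k\leq m-2$. For these factors $|\nabla^k\Rm|\leq e^{(k+2)/n}$, so $|L|\leq Ce$.
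\end{proof}

\subsection{Cutoff functions}

A bound on $\Lie_Xg$ gives linear growth only for the radial component of $X$. For example, Killing fields on hyperbolic space grow exponentially. We therefore have to smooth the distance function in a way that commutes with diffeomorphisms, and we use the Riemannian convolution of Greene and Wu \cite{GW}.

\begin{lemma}\label{Lem:distance}
Let $(M,g)$ be complete with $C^\infty$-bounded curvature, and let $r=d(o,\cdot)$. There is a smooth function $\rho$ with $|\rho-r|\leq1$ and $\sup|\nabla^j\rho|<\infty$ for each $j\geq1$. If $\Lie_Xg$ and $\nabla\Lie_Xg$ are bounded, then $X$ is complete and $|X\rho|\leq C(1+r)$.
\end{lemma}

\begin{proof}
Take $\delta\in(0,1)$ small compared with the conjugate radius. Let $\beta\geq0$ be a smooth radial function on $\R^n$ of integral $1$ supported in $|v|<\delta$, and set
\[ \rho(x)=\rho[g,r](x)=\int_{T_xM}r(\exp_xv)\,\beta(v)\,dv. \]
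Then $|\rho-r|\leq\delta$. Near a point $x_0$, pull everything back by $\exp_{x_0}$ to the ball of radius $10\delta$. There the coefficients of the metric and its inverse, and their derivatives of each order, are bounded independently of $x_0$ \cite{Eichhorn}. Near the origin, the lift of $\rho-r(x_0)$ is therefore the integral of the uniformly bounded lift of $r-r(x_0)$ against a kernel with uniformly bounded derivatives. This bounds $\nabla^j\rho$.

Along a minimizing unit speed geodesic $\gamma$ from $o$ we have $\langle X,\gamma'\rangle'=\frac12\Lie_Xg(\gamma',\gamma')$, so $|\langle X,\gamma'\rangle|\leq C(1+r)$. By the first variation of length and Gronwall's inequality, the flow $F_t$ of $X$ is complete and $|r\circ F_t-r|\leq C|t|(1+r)$ for $|t|\leq1$. The metrics $g_t=F_t^*g$ are uniformly equivalent for these $t$, and
\[ \rho\circ F_t=\rho[g_t,r\circ F_t]=\rho[g_t,r]+O\big(|t|(1+r)\big). \]
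To compare $\rho[g_t,r](x)$ with $\rho(x)$, identify $(T_xM,g)$ with $(T_xM,g_t)$ by $E_t=(g^{-1}g_t)^{-1/2}$. For $|v|<\delta$, let $J(s)$, $0\leq s\leq 1$, be the $t$-derivative at $t=0$ of $\exp_x^{g_t}(sE_tv)$. It solves the Jacobi equation with an inhomogeneous term bounded by $C|\nabla\Lie_Xg|$, and $J(0)=0$, $|J'(0)|\leq C|\Lie_Xg|$. Hence $|J(1)|\leq C$. As $r$ is $1$-Lipschitz, $|\rho[g_t,r](x)-\rho(x)|\leq C|t|+o(t)$, and the bound on $X\rho$ follows.
\end{proof}

By a \emph{cutoff} we mean a function $\eta=\chi(\rho/R)$, where $R\geq1$ and $\chi\in C_c^\infty(\R)$ is fixed with $0\leq\chi\leq1$. It satisfies $|\nabla^j\eta|\leq C_j/R$ for $j\geq1$. On a complete solution of \eqref{eq:soliton} with $C^\infty$-bounded curvature, it also satisfies $|X\eta|\leq C$.

\section{Proof of main theorems}

\subsection{Extended solitons}

Since $\varphi$ is arbitrary, the second part of Lemma \ref{Lem:distance} is not available here. In fact $X$ can be incomplete, as a special conformal field on $\R^n$ is. The next lemma shows that this happens only on a null set. The distortion estimate in its proof is the classical one for quasiconformal flows, see \cite{Reimann}, and the function $\sigma$ is a standard device from the theory of moduli of curve families.

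\begin{lemma}\label{Lem:complete}
Let $(M,g)$ be conformally parabolic, and suppose that the trace free part of $\Lie_Xg$ is bounded. Then the integral curve of $X$ through almost every point is defined for all time.
\end{lemma}

\begin{proof}
Take an exhaustion of $M$ by compact sets, and functions $\eta_j\in C_c^\infty(M)$ equal to $1$ on the $j$th set with $\|\nabla\eta_j\|_{L^n}\leq2^{-j}$. Then $\sigma=\sum_j|\nabla\eta_j|$ lies in $L^n$, while $\int_\gamma\sigma\,ds=\infty$ for every curve $\gamma$ that leaves all compact sets.

Let $F_t$ be the flow of $X$, let $M_t$ be its domain, and let $J_t$ be its Jacobian. For a nonzero tangent vector $v$,
\[ \Big|\frac{d}{dt}\log|dF_t(v)|-\frac1n(\dv X)\circ F_t\Big|\leq C,\qquad \frac{d}{dt}\log J_t=(\dv X)\circ F_t. \]
Taking $v=X$ and using $dF_t(X)=X\circ F_t$, we get $|X\circ F_t|^n\leq e^{C|t|}J_t|X|^n$. If $U$ is a relatively compact open set and $t_0>0$, a change of variables gives
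\[ \int_0^{t_0}\!\!\int_{U\cap M_t}(\sigma|X|)^n\circ F_t\;dvol_g\,dt\leq t_0e^{Ct_0}\sup_U|X|^n\int_M\sigma^n<\infty. \]
By Fubini's theorem and H\"older's inequality, for almost every $x\in U$ the integral of $\sigma\,ds$ is finite along the part of the trajectory of $x$ with $0\leq t<t_0$. Such a trajectory cannot leave all compact sets before time $t_0$. Now exhaust $M$, let $t_0\to\infty$, and repeat the argument for $-X$.
\end{proof}

\begin{lemma}\label{Lem:stokes}
Suppose that almost every integral curve of $X$ is defined for all time. If $u$ is smooth and both $u$ and $\dv(uX)$ are integrable, then $\int_M\dv(uX)=0$.
\end{lemma}

\begin{proof}
On $M_1$ we have
\[ (u\circ F_1)J_1-u=\int_0^1\big(\dv(uX)\circ F_t\big)J_t\,dt. \]
Each $F_t:M_t\to M_{-t}$ is a diffeomorphism between open sets of full measure. So the left side integrates to $0$ and the right side to $\int_M\dv(uX)$.
\end{proof}

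\begin{proof}[Proof of Theorem \ref{Thm:parabolic}]
Let $I$ and $A_j$ be as in Lemma \ref{Lem:lagrangians}(1). We first check that $I$ and all the products $|A_j||\nabla^i\calO|$ are integrable. If $n=4$, then $B=\nabla^2*W+\Rm*W$, so these functions are bounded by sums of terms $C|\nabla^kW||\nabla^lW|$. If $n\geq6$, they are bounded by sums of products $C\prod_i|\nabla^{k_i}\Rm|$ with at least two factors and weight at least $n$. For such a product $\sum_i1/p_{k_i}\geq1$. Indeed, if all factors have weight at most $n-2$, the sum is the total weight divided by $n$. Otherwise one factor contributes $(n-2)/n$ and another at least $2/n$. Since $\nabla^k\Rm\in L^p$ for all $p\geq p_k$, H\"older's inequality proves the claim.

By \eqref{eq:extended}, \eqref{eq:noether}, and $D_I(\varphi g)=0$, we have
\[ \dv(IX)=D_I\calO. \]
The trace free part of $\Lie_Xg$ is the bounded tensor $\calO$, so Lemmas \ref{Lem:complete} and \ref{Lem:stokes} give $\int_MD_I\calO=0$. Now take cutoffs $\eta$ with $\chi=1$ near $0$. By \eqref{eq:gradient} and dominated convergence,
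\[ c\int_M\eta|\calO|^2=\int_MD_I(\eta\calO)\longrightarrow\int_MD_I\calO=0 \]
as $R\to\infty$. Hence $\calO=0$.
\end{proof}

\begin{remark}
Parabolicity was used only through Lemma \ref{Lem:complete}. It can therefore be omitted from Theorem \ref{Thm:parabolic} if $X$ is known to be complete.
\end{remark}

\begin{proof}[Proof of Theorem \ref{Thm:volume}]
The hypotheses of Theorem \ref{Thm:parabolic} hold, so $\calO=0$. For the second assertion we follow the closed case in \cite{GPSW}, with Lemma \ref{Lem:stokes} replacing the divergence theorem. Note that cutoffs justify integration by parts for tensors that are bounded with all their derivatives.

We have $\Lie_Xg=2\varphi g$ with $\varphi=\lambda+\frac12c_n(-1)^m\Delta^{m-1}S$. The conformal variation of scalar curvature gives
\begin{equation}\label{eq:XS}
XS=-2\varphi S-2(n-1)\Delta\varphi.
\end{equation}
Thus $\dv X=n\varphi$ and $\dv(SX)=(n-2)\varphi S-2(n-1)\Delta\varphi$. Lemma \ref{Lem:stokes} with $u=1$ gives $\lambda=0$, and with $u=S$ it then gives $\int S\Delta^{m-1}S=0$. Integrating by parts, we see that $\Delta^pS$ is constant for some $p\geq0$. If $p\geq1$, this constant has integral zero and so vanishes, whence $\int|\nabla\Delta^{p-1}S|^2=0$. By descent on $p$, $S$ is constant. Therefore $\varphi=0$.
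\end{proof}

\subsection{The energy inequality}

In this subsection $(M,g,X)$ is a complete solution of \eqref{eq:soliton} with $C^\infty$-bounded curvature. Let $L$ be as in Lemma \ref{Lem:lagrangians}(2). By \eqref{eq:noether}, $D_Lq=\dv(LX)$, and $\langle\calO,q\rangle=|\calO|^2$. So \eqref{eq:gradient} gives, for any cutoff $\eta$,
\begin{equation}\label{eq:local}
c\int\eta|\calO|^2=-\int L\,X\eta+\int\big(D_L(\eta q)-\eta D_Lq\big).
\end{equation}
The first term on the right is bounded by $C\int_{\supp\nabla\eta}e$. The second contains more derivatives of curvature than $e$ does, and the next two lemmas are needed to control it.

For $n\geq6$ and $k\geq m-2$, put $e_k=e+\sum_{j=m-1}^k|\nabla^j\Rm|^2$, so that $e_{m-2}=e$. If $Z$ is a monomial of weight $w\geq m$ involving only $\nabla^j\Rm$ with $j\leq k$, then
\begin{equation}\label{eq:monomial}
|Z|^2\leq Ce_k.
\end{equation}
Indeed, if some factor has $j\geq m-2$, we bound the others by constants. Otherwise $|Z|\leq Ce^{w/n}\leq Ce^{1/2}$, because $e$ is bounded.

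The following is a stationary version of the local smoothing estimates of \cite{Lopez}. The weighted interpolation in the proof is of the type used in \cite{KS}.

\begin{lemma}\label{Lem:smoothing}
If $n\geq6$, $k\geq m-2$, and $\theta$ is a cutoff, then
\[ \int\theta^2|\nabla^{k+1}\Rm|^2\leq C\int_{\supp\theta}e_k. \]
\end{lemma}

\begin{proof}
Let $T=\nabla^k\Rm$, $N_0^2=\int_{\supp\theta}e_k$, and $N_j^2=\int\theta^{2j}|\nabla^jT|^2$ for $1\leq j\leq m$. One integration by parts gives $N_j^2\leq CN_{j-1}(N_j+N_{j+1})$ for $1\leq j<m$. By Young's inequality and induction on $j$, we get $N_j\leq\varepsilon N_{j+1}+C_\varepsilon N_0$ for every $\varepsilon>0$. Hence
\begin{equation}\label{eq:interpolation}
N':=\sum_{j<m}N_j\leq\varepsilon N_m+C_\varepsilon N_0.
\end{equation}

Each monomial of $\calQ_{n+k+2}$ either is covered by \eqref{eq:monomial} or has a factor $\nabla^jT$ with $1\leq j\leq n-2$. After commuting derivatives, \eqref{eq:evolution} therefore reads
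\[ a(\nabla^*)^m\nabla^mT=-\Lie_XT+\sum_{j=0}^{n-2}G_j*\nabla^jT+Z, \]
where $|Z|^2\leq Ce_k$ and the $G_j$ are bounded with all their derivatives. Pair this with $\theta^nT$ and integrate. The left side is at least $aN_m^2-CN_mN'$. Since
\[ \dv(|T|^2X)=2\langle\Lie_XT,T\rangle+\Lie_Xg*T*T \]
and $|X\theta|\leq C$, the Lie derivative contributes at most $CN_0^2$. So does $Z$. A term with $j\leq m$ contributes at most $CN_0N_j$. In a term with $j>m$, we integrate by parts $j-m$ times. The resulting integrands are bounded by $C\theta^{n-l}|\nabla^iT||\nabla^mT|$ with $i+l\leq m-2$. As $n-l\geq m+i$, they contribute at most $CN_mN'$.

Altogether $N_m^2\leq CN'(N_m+N')$, so $N_m\leq CN'$. Combined with \eqref{eq:interpolation}, this gives $N_1\leq N'\leq CN_0$.
\end{proof}

In dimension four we need an estimate that involves $W$ alone.

\begin{lemma}\label{Lem:weyl}
If $n=4$ and $\theta$ is a cutoff, then
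\[ \int\theta^2|\nabla W|^2\leq C\int\theta^4|B|^2+C\int_{\supp\theta}|W|^2. \]
\end{lemma}

\begin{proof}
Let $d$ be the exterior covariant derivative on tensor valued forms, and let $Y=dP$ be the Cotton tensor. Regard $W$ and $Y$ as tensor valued $2$-forms. By the Bianchi identities, $d^*W$ is a nonzero multiple of $Y$ up to the order of the indices, $|dW|\leq C|Y|$, and $dY=W*P$. The definition of the Bach tensor gives $d^*Y=-B+W*P$.

For $f\in C_c^\infty(M)$ and a tensor valued form $\alpha$, the Weitzenb\"ock formula applied to $f\alpha$ yields
\[ \int f^2|\nabla\alpha|^2\leq C\int f^2\big(|d\alpha|^2+|d^*\alpha|^2\big)+C\int(f^2+|\nabla f|^2)|\alpha|^2. \]
With $E=\int_{\supp\theta}|W|^2$, it follows that
\begin{align*}
\int\theta^2|\nabla W|^2&\leq C\int\theta^2|Y|^2+CE,\\
\int\theta^4|\nabla Y|^2&\leq C\int\theta^4|B|^2+C\int\theta^2|Y|^2+CE.
\end{align*}
Writing one factor of $|Y|^2$ as a divergence of $W$ and integrating by parts gives $\int\theta^2|Y|^2\leq C\int|W|(\theta^2|\nabla Y|+\theta|Y|)$. Thus $\int\theta^2|Y|^2\leq\varepsilon\int\theta^4|\nabla Y|^2+C_\varepsilon E$. For small $\varepsilon$, this and the two displayed inequalities prove the lemma.
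\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:energy}]
Choose a cutoff $\eta$ equal to $1$ where $\rho\leq1.4R$ and to $0$ where $\rho\geq1.6R$. For large $R$ we have $\eta=1$ on $B_R$, and $\Omega=\{1.1R\leq\rho\leq1.9R\}$ lies in $B_{2R}\setminus B_R$.

Suppose $n\geq6$. The last integrand in \eqref{eq:local} is supported in $\supp\nabla\eta$ and is bounded by $C\sum_{i<j\leq m}|A_j||\nabla^iq|$. Both $A_j$ and $\nabla^iq$ have weight at least $m$. So by \eqref{eq:monomial} there is a $k$, depending only on $n$, such that
\[ \int\eta|\calO|^2\leq C\int_{\supp\nabla\eta}e_k. \]
Apply Lemma \ref{Lem:smoothing} finitely many times, with cutoffs supported in $\Omega$, the first equal to $1$ on $\supp\nabla\eta$ and each later one equal to $1$ on the support of the one before. Each step lowers $k$ by one, and we end with $C\int_\Omega e$.

Suppose $n=4$. Since $D_L(fg)=0$ for all $f$, we may replace $q$ by $B$ in \eqref{eq:local}. We also replace $\eta$ by $\eta^4$. The last integrand becomes $W*\nabla(\eta^4)*\nabla B+W*\nabla^2(\eta^4)*B$. Moving the derivative off $B$, we obtain
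\[ \int\eta^4|B|^2\leq C\int_\Omega|W|^2+\frac CR\int_{\supp\nabla\eta}\eta^2|B|\big(\eta|\nabla W|+|W|\big). \]
Let $\theta=\eta\zeta$, where $\zeta$ is a cutoff supported in $\Omega$ and equal to $1$ on $\supp\nabla\eta$. By Young's inequality and Lemma \ref{Lem:weyl},
\[ \int\eta^4|B|^2\leq C\int_\Omega|W|^2+\frac C{R^2}\int\theta^2|\nabla W|^2\leq C\int_\Omega|W|^2+\frac C{R^2}\int\eta^4|B|^2. \]
For large $R$ the last term is absorbed on the left.

This proves \eqref{eq:main} in all dimensions. If $\calO\not\equiv0$, it bounds the energy of every large dyadic annulus below by a fixed positive number. Summing over these annuli gives the logarithmic lower bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:four}]
Theorem \ref{Thm:energy} gives $B=0$, so $\Lie_Xg=2\varphi g$ with $\varphi=\lambda+\frac1{24}\Delta S$. By \eqref{eq:XS}, $\dv(S^2X)=-\frac12S\Delta^2S$. If $S\in L^2$ and $\eta$ is as above, then
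\[ \int\Delta(\eta^4S)\,\Delta S=2\int S^2X(\eta^4)\longrightarrow0\qquad\text{as }R\to\infty. \]
Expand the left side and use $\int\eta^2|\nabla S|^2\leq C\int\big(\eta^4(\Delta S)^2+S^2\big)$. This gives
\[ \int\eta^4(\Delta S)^2\leq o(1)+\frac CR\int\big(\eta^4(\Delta S)^2+S^2\big), \]
so $\Delta S=0$. Then $\int\eta^2|\nabla S|^2\leq4\int|\nabla\eta|^2S^2\to0$, so $S$ is constant and $\Lie_Xg=2\lambda g$. If $\lambda\neq0$, the complete flow of $X$ contains a contracting homothety. Since $\sup|\Rm|$ is finite, it must vanish. The iterates of the contraction carry any loop into a small ball about its fixed point, so $M$ is simply connected and hence Euclidean.
\end{proof}

\section{Solitons on cylinders and on Euclidean space}

Both of our constructions use one computation. Let $h_1$ be the round metric on $S^{n-1}\subset\mathbb C^m$, and let $\alpha$ be the one-form dual to the unit Hopf field. The tensor $\alpha^2-\frac1{n-1}h_1$ is trace free and divergence free. Hence so is
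\[ \gamma=|x|^2\Big(\alpha^2-\frac{h_1}{n-1}\Big)=\frac{\langle ix,dx\rangle^2}{|x|^2}-\frac1{n-1}\Big(g_0-\frac{\langle x,dx\rangle^2}{|x|^2}\Big) \]
with respect to the Euclidean metric $g_0$ on $\R^n\setminus\{0\}$. Each component of $\gamma$ is a constant plus $|x|^{-2}H$, with $H$ a harmonic quadratic form, and not all of these forms are zero. Since $\Delta(|x|^pH)=p(p+n+2)|x|^{p-2}H$, we have $\Delta^m\gamma\not\equiv0$. If $\calO'$ denotes the linearization of $\calO$ at $g_0$, then \eqref{eq:O} gives
\begin{equation}\label{eq:nonzero}
\calO'(\gamma)=-a(-\Delta)^m\gamma\not\equiv0.
\end{equation}

\subsection{Extended solitons on cylinders}

When $n=4$ and $w=1$, the next construction gives Griffin's soliton on $\R\times SU(2)$ \cite{Griffin}.

\begin{proposition}\label{Prop:cylinder}
For each even $n\geq4$ there is a Berger metric $h$ on $S^{n-1}$ such that, for every smooth $w:\R\to(0,\infty)$, the metric $dr^2+w(r)^2h$ is a complete gradient extended ambient obstruction soliton with $\calO$ nowhere zero.
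\end{proposition}

\begin{proof}
For $s>0$ let $h_s=s^{-1/(n-1)}(h_1+(s-1)\alpha^2)$. These metrics all have the same volume form. Let $f(s)$ be the $Q$-curvature of $dt^2+h_s$, which is a constant. By invariance under $U(m)$ and the isometries of $\R$,
\[ \calO(dt^2+h_s)=b(s)\Big(dt^2-\frac{h_s}{n-1}\Big)+b_1(s)\,\partial_sh_s. \]
Apply \eqref{eq:gradient} on $S^1\times S^{n-1}$ to the variations $dt^2$ and $\partial_sh_s$. This gives $f=2cb$ and $f'=cb_1|\partial_sh_s|^2$.

The round cylinder is conformally flat, so $f(1)=0$. As $s\to0$, the metrics $h_1+(s-1)\alpha^2$ collapse with curvature and all its covariant derivatives bounded. By scaling, $f(s)=O(s^{m/(n-1)})\to0$. If $f$ vanished on $(0,1]$, the cones $e^{2t}(dt^2+h_s)$ would be $\calO$-flat for these $s$, and differentiating at $s=1$ would contradict \eqref{eq:nonzero}. So $f$ has a nonzero extremum at some $s\in(0,1)$. For $h=h_s$ we then have $b_1=0$ and $b\neq0$.

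Given $w$, put $dt=dr/w$, so that $g=dr^2+w^2h=w^2(dt^2+h)$. For $X=\xi(t)\partial_t$ we have, modulo multiples of $g$,
\[ \calO(g)\equiv\frac{nb}{n-1}w^{2-n}dt^2,\qquad \Lie_Xg\equiv2w^2\frac{d\xi}{dt}dt^2. \]
Thus \eqref{eq:extended} holds if $\frac{d\xi}{dt}=\frac{nb}{2(n-1)}w^{-n}$, and $X=\xi w\partial_r$ is a gradient.
\end{proof}

\begin{corollary}\label{Cor:examples}
There are complete extended solitons with $\calO$ nowhere zero of each of the following kinds.
\begin{enumerate}
\item For every even $n\geq4$, with finite volume.
\item For every even $n\geq4$, conformally parabolic, with $C^\infty$-bounded curvature and $\nabla^k\Rm\in L^p$ for all $k$ and all $p>p_k$.
\item For $n=4$, with $C^\infty$-bounded curvature and $\nabla^kW\in L^2$ for all $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $w=1/\cosh r$. For (2) take $w=\sqrt{1+r^2}$, so that $\mathrm{Vol}(B_R)=O(R^n)$ and $|\nabla^k\Rm|=O(|r|^{-k-2})$. For (3) take $w=\cosh r$, and use the frame $\partial_r,w^{-1}E_i$, where $E_i$ is an invariant orthonormal frame for $h$. The connection coefficients are functions of $r$ that are bounded with all derivatives, and the components of $W$ are constant multiples of $w^{-2}$. So $\int|\nabla^kW|^2\leq C\int w^{-1}dr<\infty$.
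\end{proof}

\subsection{Expanding solitons on $\R^n$}

We now look for solitons modeled at infinity on the cone $g_0+\varepsilon\gamma$. The idea that small homogeneous initial data produce expanders is well known, and \cite{KL} develops the relevant theory for several other flows. As in \cite{BH}, we remove the diffeomorphism invariance by DeTurck's trick. Because the order of our equation equals the dimension, ordinary Sobolev spaces suffice. All derivatives $\partial$ and $\Delta$ in this subsection are Euclidean. Set
\[ A=(-\Delta)^m-\frac1n\,x\cdot\partial. \]

\begin{lemma}\label{Lem:linear}
For $l\geq0$ and $f\in H^l(\R^n)$, there is a unique $v=A^{-1}f\in L^2$ with $Av=f$ as distributions. It satisfies $\|v\|_{H^{l+n}}\leq C_l\|f\|_{H^l}$.
\end{lemma}

\begin{proof}
In frequency space use the coordinates $\tau=|\xi|^n$ and $\omega=\xi/|\xi|$, in which Lebesgue measure is $\frac1nd\tau\,d\omega$. The equation is $|\xi|^n\hat v+\frac1n\dv(\xi\hat v)=\hat f$. Away from the origin this says that $y=\tau\hat v$ satisfies $\partial_\tau y+y=\hat f$. The homogeneous solutions $\hat v=c(\omega)\tau^{-1}e^{-\tau}$ lie in $L^2$ only if they vanish, which proves uniqueness. For existence put
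\[ y(\tau,\omega)=\int_0^\tau e^{\tau'-\tau}\hat f(\tau',\omega)\,d\tau'. \]
Hardy's inequality gives $\|\hat v\|_{L^2}\leq2\|\hat f\|_{L^2}$. Young's convolution inequality, with $1+\tau\leq(1+\tau')(1+\tau-\tau')$, gives $\|(1+\tau)^{l/n}y\|_{L^2}\leq C_l\|(1+\tau)^{l/n}\hat f\|_{L^2}$. These two bounds are the stated estimate. The equation also holds across the origin, since cutting off at $|\xi|=\delta$ produces an error $O(\int_{|\xi|<\delta}|\hat v|)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:sharp}]
The linearization of $-2\Ric$ at $g_0$ is $\Delta u$ plus a Lie derivative of $g_0$. By \eqref{eq:q}, the linearization of $q$ is therefore $-a(-\Delta)^mu+\Lie_{V(u)}g_0$, where $V$ is a linear constant coefficient operator, homogeneous of order $n-1$. For $g=g_0+u$ define $N$ by
\[ q(g)-\Lie_{V(u)}g=-a(-\Delta)^mu+aN(u). \]
Then $N(u)$ is a finite sum of terms
\begin{equation}\label{eq:N}
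\Phi(u)*\partial^{j_1}u*\cdots*\partial^{j_p}u,\qquad p\geq2,\quad j_i\geq0,\quad j_1+\cdots+j_p=n,
\end{equation}
with $\Phi$ smooth near $0$. Take $X=V(u)-\frac anx$ and $\lambda=-\frac an$. Since $\Lie_xg=x\cdot\partial u+2g$, equation \eqref{eq:soliton} becomes $Au=N(u)$.

\emph{Existence.} Let $u_0$ be smooth on $\R^n$ and equal to $\gamma$ for $|x|\geq1$. The components of $\gamma$ are homogeneous of degree $0$, so $Au_0\in H^\infty=\bigcap_lH^l$. Thus $u_1=u_0-A^{-1}(Au_0)$ satisfies $Au_1=0$ and $u_1-u_0\in H^\infty$. We seek $u=\varepsilon u_1+v$ with
\[ v=A^{-1}N(\varepsilon u_1+v),\qquad \|v\|_{H^{2n}}\leq\varepsilon. \]
The space $C_b^n+H^n$ is a Banach algebra in which $H^n$ is an ideal. In this algebra $\Phi(u)$ has norm $O(1)$, and each other factor in \eqref{eq:N} has norm $O(\varepsilon)$. Split each of those other factors into a derivative of $\varepsilon u_0$ and an element of $H^n$. The product of the derivatives of $u_0$ lies in $H^n$, since it is homogeneous of degree $-n$ for $|x|\geq1$. All the other products have a factor in $H^n$. Hence $v\mapsto N(\varepsilon u_1+v)$ maps the ball into $H^n$ with norm $O(\varepsilon^2)$ and, by taking differences one factor at a time, with Lipschitz constant $O(\varepsilon)$. For small $\varepsilon$, Lemma \ref{Lem:linear} and the contraction principle give a solution with $\|v\|_{H^{2n}}=O(\varepsilon^2)$.

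\emph{Regularity.} The part of $N(u)$ containing $n$th derivatives is $\Psi(u)*\partial^nu$ with $\Psi(0)=0$, so $\|\Psi(u)\|_{C^1}=O(\varepsilon)$. Suppose $v\in H^{l+n}$ with $l\geq n$, and let $z\in H^n$ be a derivative of $v$ of order $l$. Differentiating the equation and using $\partial A=(A-\frac1n)\partial$, we get
\[ Az-\Psi(u)*\partial^nz=F,\qquad F\in H^1. \]
The operator $z\mapsto A^{-1}(\Psi(u)*\partial^nz)$ does not depend on $l$, and it has norm $O(\varepsilon)$ on both $H^n$ and $H^{n+1}$. The Neumann series for $z$ therefore converges in $H^{n+1}$. By induction, $v\in H^\infty$.

\emph{Curvature.} We now have $g=g_0+\varepsilon u_0$ modulo $H^\infty$, and $g$ is uniformly close to $g_0$. So $g$ is complete, and
\[ |\nabla^k\Rm|\leq C_k(1+|x|)^{-k-2}+f_k,\qquad f_k\in L^2\cap L^\infty. \]
All the exponents in the definition of $e$ are at least $2$. Hence $\int_{B_R}e=O(\log R)$, and $\Rm\in L^p$ for $p>n/2$.

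Finally, $\calO(g)=\varepsilon\calO'(u_1)+O(\varepsilon^2)$ uniformly, so it remains to see that $\calO'(u_1)\not\equiv0$. The operator $\calO'$ is homogeneous with constant coefficients. If it annihilated $u_1$, it would annihilate $u_1(R\,\cdot)$ for every $R$. These tensors converge to $\gamma$ in $L^2_{loc}(\R^n\setminus\{0\})$ as $R\to\infty$, which contradicts \eqref{eq:nonzero}.
\end{proof}

Three questions are left open. We do not know whether the curvature bounds are needed for solutions of \eqref{eq:soliton}, since the examples in Corollary \ref{Cor:examples}(1) are only extended solitons. We also do not know whether \eqref{eq:integrable} can be relaxed to $\int_Me<\infty$ in Theorem \ref{Thm:parabolic}, or whether solitons of finite energy and infinite volume have constant scalar curvature when $n\geq6$.

\end{document}
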